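\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{The Syntactic Types of Distributivity,\\
Three-Way Commutativity and Mid-Commutativity}
\author{Claude}
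\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An equational theory has syntactic type $n$ if $n$ is the least number
such that, in some finite presentation, every valid equation has a proof
with at most $n$ steps at the root. Problem~69 of the RTA list of open
problems, posed by Kirchner and Zhang in 1993, asks for the syntactic
types of three theories. We determine all three. We first show that
two-sided distributivity has type exactly~$3$: the usual axioms need
four root steps, one derived axiom reduces this to three, and no finite
presentation achieves two. We then show that three-way commutativity and
mid-commutativity have infinite type, that is, no finite presentation
bounds the number of root steps. It follows that unification modulo
either of these two theories is infinitary, which answers a further
question of the same problem.
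\end{abstract}

\section{Introduction}

Syntactic unification rests on decomposition: two terms are equal only
if they have the same root symbol and equal arguments. Modulo an
equational theory this fails, because axioms can be applied at the root.
A theory is called \emph{syntactic} if it has a finite presentation in
which one such application always suffices \cite{KK90}. An equation can
then still be decomposed, after guessing one axiom. Boudet and Contejean
\cite{BC92} generalized this to $n$ applications and showed that the
resulting hierarchy is strict. The level of a theory in this hierarchy
is its \emph{syntactic type}.

Problem~69 of the RTA list of open problems \cite{DJK93,RTALOOP}, due to
Kirchner and Zhang, asks for the syntactic types of the following
theories. The first is \emph{distributivity}:
\[
\cD=\left\{
\begin{array}{clcl}
(D_l) & x*(y+z) &\approx& x*y+x*z\\
(D_r) & (x+y)*z &\approx& x*z+y*z
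\end{array}\right\}.
\]
(Either axiom alone is known to be syntactic \cite{KK90,TA87}, so the
question concerns the two together.) The second is \emph{three-way
commutativity}:
\[
\cT=\left\{
\begin{array}{clcll}
(S) & f(x_1,x_2,x_3) &\approx& f(x_i,x_j,x_k) & (\{i,j,k\}=\{1,2,3\})\\
(A) & f(f(x,y,z),u,x) &\approx& f(x,y,f(z,u,x))
\end{array}\right\}.
\]
The third is \emph{mid-commutativity}, also called the medial law:
\[
\cM=\{\,(x+y)+(u+v)\approx(x+u)+(y+v)\,\}.
\]
For $\cM$ the problem also asks about unification type and decidability.

The difficulty is that proper subterms may be rewritten without limit
between two root steps. An upper bound must therefore describe all ways
of splitting an equivalence class at the root, and a lower bound must
hold for every finite set of derived axioms. Two examples show what is
involved.

\begin{exa}\label{exa:dist}
Write $2t$ for $t+t$ and $3t$ for $t+(t+t)$. The terms $2(3a)*b$ and
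$3(2a)*b$ are equal in $\cD$. Writing $\leftrightarrow$ for a root step
and $\simeq$ for any number of steps below the root, we have
\[
\begin{array}{lclcl}
2(3a)*b &\leftrightarrow& 3a*b+3a*b &\simeq& a*3b+a*3b\\
 &\leftrightarrow& 2a*3b\\
 &\leftrightarrow& 2a*b+2a*2b &\simeq& 2a*b+2(2a)*b\\
 &\leftrightarrow& 3(2a)*b.
\end{array}
\]
The two middle root steps can be merged by the derived axiom
\[
(X)\qquad x*(u+v)+y*(u+v)\;\approx\;(x+y)*u+(x+y)*v.
\]
We will see that three root steps then suffice for every valid equation.
On the other hand, if $2$ and $3$ are replaced by large primes, no fixed
finite set of derived axioms saves another step.
\end{exa}

\begin{exa}\label{exa:three}
Let $c_0,c_1,z_0,z_1,\ldots$ be variables and put
$c_{i+2}=f(c_i,c_{i+1},z_i)$. In $\cT$ we have
\[
f(c_2,c_3,z_2)\;=\;f(c_1,c_2,f(c_2,z_1,z_2))
\;=\;f(c_0,c_1,f(c_1,z_0,f(c_2,z_1,z_2))).
\]
The first equality uses $(A)$ with $x:=c_2$. It brings $c_1$ to the top,
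and only then can $(A)$ be used with $x:=c_1$. We will see that such
chains cannot be shortened by any preparation below the root.
\end{exa}

Our results are the following.
\begin{enumerate}[(1)]
\item Distributivity has syntactic type $3$, and the presentation $\cD$
itself needs exactly $4$ root steps (Theorem~\ref{thm:dist}).
\item Three-way commutativity has infinite syntactic type
(Theorem~\ref{thm:three}).
\item Mid-commutativity has infinite syntactic type
(Theorem~\ref{thm:medial}).
\item Unification modulo $\cT$ and modulo $\cM$ is infinitary
(Corollaries~\ref{cor:three} and~\ref{cor:medial}).
\end{enumerate}
Thus we answer every question of Problem~69 except the one on
decidability. The word problem of $\cM$ is trivially decidable, as its
classes are finite; decidability of $\cM$-unification is not treated
here.

Section~2 collects general facts on root steps. Sections~3, 4 and~5,
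which are independent of each other, deal with $\cD$, $\cT$ and $\cM$.

\section{Root steps and syntactic type}

This section fixes the terminology (Section~2.1) and proves two general
lemmas (Section~2.2).

\subsection{Preliminaries}

We use the standard notation of \cite{BN98}. Terms are built from a
countably infinite set of variables and the function symbols of the
theory under consideration. Let $\cE$ be a finite set of equations. A
\emph{presentation} of $\cE$ is a finite set $\cP$ of equations with
${=_\cP}={=_\cE}$. A \emph{$\cP$-proof} is a sequence of steps, each of
which applies an equation of $\cP$ in one of the two directions. A step
at the empty position is a \emph{root step}.

\begin{defi}[syntactic type \cite{BC92}]
For $s=_\cE t$, let $d_\cP(s,t)$ be the least number of root steps in a
$\cP$-proof of $s\approx t$. The \emph{bound} of $\cP$ is the supremum
of $d_\cP(s,t)$ over all $s=_\cE t$. The \emph{syntactic type} of $\cE$
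is the least bound of a presentation of $\cE$. It is infinite if no
presentation has a finite bound.
\end{defi}

We write $s\simeq t$ if $s$ and $t$ are the same variable, or have the
same root symbol and $\cE$-equal corresponding arguments. For every
presentation $\cP$ we have $d_\cP(s,t)=0$ iff $s\simeq t$.

In each of $\cD$, $\cT$ and $\cM$, equal terms contain the same
variables, and a variable is equal only to itself. The theories $\cT$
and $\cM$ are moreover \emph{size-preserving}: equal terms have the same
number of symbol occurrences.

Unifiers are compared by instantiation modulo $\cE$ on the variables of
the problem. Unification is \emph{infinitary} if every problem has a
minimal complete set of unifiers and some problem has no finite one.

\subsection{Presentations and unifiers}

The value of the bound depends on the presentation, but its finiteness
does not.

\begin{lem}[change of presentation]\label{lem:change}
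If one presentation of $\cE$ has infinite bound, then $\cE$ has infinite
syntactic type.
\end{lem}

\begin{proof}
Let $\cP,\cQ$ be presentations, and let $C$ be the maximum of
$d_\cP(l,r)$ over all $l\approx r\in\cQ$. In a $\cQ$-proof, replace each
step by an instance of an optimal $\cP$-proof of the equation used. A
root step yields at most $C$ root steps, and any other step yields none.
Hence $d_\cP\le C\cdot d_\cQ$. So if $\cQ$ has a finite bound, then so
has $\cP$.
\end{proof}

The next lemma combines an observation of Kirchner and Klay \cite{KK90}
with one of B\"urckert, Herold and Schmidt-Schau{\ss} \cite{BHS89}. We
include the short proof.

\begin{lem}[unification type]\label{lem:unif}
Let $\cE$ be a size-preserving theory whose only function symbol $g$ has
positive arity. If the syntactic type of $\cE$ is greater than $1$, then
$\cE$-unification is infinitary.
\end{lem}

\begin{proof}
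Suppose that $g(\vec x)\approx g(\vec y)$, with pairwise distinct
variables, has a finite complete set $\Sigma$ of unifiers. Add the
equations $g(\vec x)\sigma\approx g(\vec y)\sigma$ $(\sigma\in\Sigma)$
to $\cE$. If $g(\vec s)=_\cE g(\vec t\,)$, then for some
$\sigma\in\Sigma$ and some $\tau$ we have
$g(\vec s)\simeq g(\vec x)\sigma\tau$ and
$g(\vec y)\sigma\tau\simeq g(\vec t\,)$. So the new presentation has
bound at most $1$, a contradiction.

Next consider any problem. If $\sigma$ is more general than $\theta$,
then $x\sigma$ is no larger than $x\theta$ for each variable $x$ of the
problem. Up to renaming there are finitely many such $\sigma$ on these
variables. Hence every unifier is an instance of a minimal one, and a
minimal complete set exists.
\end{proof}

\section{Distributivity}

After introducing three invariants (Section~3.1), we construct an
algebra of maximally factored expressions (Section~3.2). From it we
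derive the upper bound (Section~3.3). We then prove the matching lower
bound (Section~3.4) and compare with earlier work (Section~3.5).

\subsection{Preliminaries}

The \emph{weight} $w(t)$ and the \emph{count} $c(t)$ are the values of
$t$ in the natural numbers when every variable is set to $2$ and to $1$,
respectively. The set of \emph{monomials} of a term is given by
\[
\begin{array}{c}
\mon(x)=\{x\},\qquad \mon(s+t)=\mon(s)\cup\mon(t),\\[2pt]
\mon(s*t)=\{s'*t'\mid s'\in\mon(s),\ t'\in\mon(t)\}.
\end{array}
\]
All three are invariant under $=_\cD$. We have $c(t)\le w(t)$, and a
proper subterm of $t$ has smaller weight than $t$. A term without $*$ is
$\cD$-equal only to itself.

We put $\cD^+=\cD\cup\{(X)\}$. Both sides of $(X)$ are obtained from
$(x+y)*(u+v)$ by one root step of $\cD$, so $\cD^+$ is a presentation of
$\cD$.

In an algebra with an operation $+$, a \emph{split} of an element $k$ is
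an ordered pair $(k_1,k_2)$ with $k_1+k_2=k$.

\subsection{An algebra of factored expressions}

A repetition pattern such as $3$ in Example~\ref{exa:dist} can be moved
from one factor of a product to the other. We record these patterns
separately, as scalars.

\begin{defi}[scalars]
Let $\bS_0=\{1\}$. Let $\bS_{k+1}\supseteq\bS_k$ be the free commutative
monoid generated by the formal symbols $[\lambda,\mu]$, where
$\lambda,\mu\in\bS_k$ and $\gcd(\lambda,\mu)=1$. The union $\bS$ is a
free commutative monoid. Its elements are \emph{scalars} and its
generators are \emph{primes}. We define
\[
\alpha+\beta=\gamma\cdot[\alpha/\gamma,\beta/\gamma]
\qquad\text{where }\gamma=\gcd(\alpha,\beta).
\]
\end{defi}

Since $\gcd(\alpha\delta,\beta\delta)=\gcd(\alpha,\beta)\delta$, we have
$(\alpha+\beta)\delta=\alpha\delta+\beta\delta$.

\begin{defi}[the algebra $\bG$]
\emph{Bases} are generated as follows.
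\begin{enumerate}[(1)]
\item Every variable is a base.
\item If $p,q$ are bases, so is the \emph{formal product} $p\circ q$.
\item Let $\lambda,\mu$ be coprime scalars. Let $p\ne q$ be bases that
are not two formal products with the same left factor or the same right
factor. Then the \emph{formal sum} $\langle\lambda p,\mu q\rangle$ is a
base.
\end{enumerate}
For coprime $\lambda,\mu$ and bases $p\neq q$, we define a base by
recursion:
\[
J(\lambda p,\mu q)=
\begin{cases}
J(\lambda p',\mu q')\circ r & \text{if }p=p'\circ r,\ q=q'\circ r,\\
r\circ J(\lambda p',\mu q') & \text{if }p=r\circ p',\ q=r\circ q',\\
\langle\lambda p,\mu q\rangle & \text{otherwise.}
\end{cases}
\]
The first two cases exclude each other because $p\ne q$. The elements of
$\bG$ are the pairs $\alpha p$ of a scalar and a base, and the
operations are
\[
\begin{array}{lcll}
\alpha p*\beta q&=&(\alpha\beta)(p\circ q),\\
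\alpha p+\beta p&=&(\alpha+\beta)p,\\
\alpha p+\beta q&=&\gamma\,J((\alpha/\gamma)p,(\beta/\gamma)q)
 &\quad(p\ne q,\ \gamma=\gcd(\alpha,\beta)).
\end{array}
\]
A variable $x$ has the value $1x$. An element is \emph{composite} if its
base is a formal product. A \emph{base split} of $p$ is a pair
$(\lambda p_1,\mu p_2)$ with $J(\lambda p_1,\mu p_2)=p$.
\end{defi}

\begin{lem}\label{lem:G}
\begin{enumerate}[\em(1)]
\item $\bG$ satisfies $\cD$, and each of its elements is the value of a
term.
\item The splits of $\alpha p$ are exactly the following pairs:
\begin{enumerate}[\em(a)]
\item $\big((\alpha/\xi)\lambda\,p,\ (\alpha/\xi)\mu\,p\big)$, for each
prime $\xi=[\lambda,\mu]$ dividing $\alpha$;
\item $(\alpha\lambda\,p_1,\ \alpha\mu\,p_2)$, for each base split
$(\lambda p_1,\mu p_2)$ of $p$.
\end{enumerate}
\item A variable has no base split, and a formal sum has exactly one.
The base splits of $p\circ q$ are the pairs
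$(\lambda(p_1\circ q),\mu(p_2\circ q))$ and
$(\lambda(p\circ q_1),\mu(p\circ q_2))$, where $(\lambda p_1,\mu p_2)$
and $(\lambda q_1,\mu q_2)$ range over the base splits of $p$ and of $q$,
respectively.
\item Both components of a split of a composite element are composite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare $(\alpha p+\beta q)*\delta r$ with
$\alpha\delta(p\circ r)+\beta\delta(q\circ r)$. If $p=q$, both are
$(\alpha+\beta)\delta\,(p\circ r)$. Otherwise both are
$\gamma\delta\,\big(J((\alpha/\gamma)p,(\beta/\gamma)q)\circ r\big)$
with $\gamma=\gcd(\alpha,\beta)$. So $(D_r)$ holds, and $(D_l)$ is
symmetric.

We have $([\lambda,\mu]\beta)p=(\lambda\beta)p+(\mu\beta)p$. By
induction on $k$, the set of values of terms is therefore closed under
multiplication by scalars in $\bS_k$. It then contains $1p$ for every
base $p$, by induction on $p$, since $1(p\circ q)=1p*1q$ and
$1\langle\lambda p,\mu q\rangle=\lambda p+\mu q$.

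(2) By the definition of $+$, the splits whose components have equal
bases are those in (a), and the others are those in (b). Statement (3)
is read off from the three cases of $J$, and (4) follows from (2)
and~(3).
\end{proof}

The algebra $\bG$ identifies too much. For example, it identifies $2(3a)$
with $3(2a)$, which is justified only inside a product. So we keep the
sums that cannot be factored as formal pairs.

\begin{defi}[the algebra $\bF$]
We define a set $\bF$ and a map $\pi:\bF\to\bG$ together.
\begin{enumerate}[(1)]
\item Every variable $x$ is in $\bF$, and $\pi(x)=1x$.
\item Every composite $g\in\bG$ is in $\bF$, and $\pi(g)=g$.
\item If $a,b\in\bF$ and $\pi(a)+\pi(b)$ is not composite, then the
\emph{formal pair} $\pair ab$ is in $\bF$, and
$\pi(\pair ab)=\pi(a)+\pi(b)$.
\end{enumerate}
We put $a*b=\pi(a)*\pi(b)$. We put $a+b=\pi(a)+\pi(b)$ if this element
is composite, and $a+b=\pair ab$ otherwise.
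\end{defi}

\begin{lem}\label{lem:F}
\begin{enumerate}[\em(1)]
\item If $\pi(a)$ is composite, then $a=\pi(a)$.
\item $\pi$ is a surjective homomorphism, $\bF$ satisfies $\cD$, and
each element of $\bF$ is the value of a term.
\item In $\bF$ a variable has no split, a formal pair has exactly one,
and a composite element has the same splits as in $\bG$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) and the fact that $\pi$ is a homomorphism are immediate
from the definition. Surjectivity follows from Lemma~\ref{lem:G}(1). The
two sides of an instance of $(D_l)$ or $(D_r)$ have the same composite
image under $\pi$, so they are equal by (1). A composite element is the
value in $\bG$ of some term, and by (1) it is also the value of that
term in $\bF$. For formal pairs we use induction and $\pair ab=a+b$.
Finally, (3) follows from (1) and Lemma~\ref{lem:G}(4).
\end{proof}

\subsection{Upper bound}

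A \emph{state} of $k\in\bF$ is a triple $(\diamond,a,b)$ with
${\diamond}\in\{+,*\}$, $a,b\in\bF$ and $a\diamond b=k$. We speak of
\emph{sum states} and \emph{product states}. The state of a term
$s_1\diamond s_2$ consists of $\diamond$ and the values of $s_1$ and
$s_2$. Two states are \emph{adjacent} by an axiom if they are the states
of the two sides of an instance of that axiom. By Lemma~\ref{lem:F}(2),
such an instance can be specified by assigning elements of $\bF$ to the
variables of the axiom.

\begin{lem}[distance between states]\label{lem:states}
Any two states of an element $k\in\bF$ are at distance at most $4$ with
respect to $\cD$, and at most $3$ with respect to $\cD^+$.
\end{lem}

\begin{proof}
A variable has no state and a formal pair has exactly one. So let
$k=\alpha(p\circ q)$. Its product states are the triples $(*,a,b)$ with
$\pi(a)=\beta p$, $\pi(b)=\gamma q$ and $\beta\gamma=\alpha$. There is
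at least one, as $\pi$ is surjective. By Lemmas~\ref{lem:G}
and~\ref{lem:F}, its sum states are of three kinds:
\begin{itemize}
\item a state $S_\xi$ for each prime $\xi$ dividing $\alpha$;
\item a state $L_\sigma$ for each base split $\sigma$ of $p$;
\item a state $R_\tau$ for each base split $\tau$ of $q$.
\end{itemize}
Let $(*,a,b)$ be a product state and let $a=a_1+a_2$. By $(D_r)$ this
state is adjacent to $(+,a_1*b,a_2*b)$. The latter is $S_\xi$ or
$L_\sigma$, according as the split $(\pi(a_1),\pi(a_2))$ of $\beta p$
comes from a prime $\xi$ or from a base split $\sigma$. In the same way,
a split of $b$ induces an adjacent state $S_\xi$ or $R_\tau$. If splits
of both $a$ and $b$ are given, the two induced sum states are adjacent
by $(X)$. We make three observations.

\smallskip
(i) \emph{Two distinct sum states that are not both of kind $L$ and not
both of kind $R$ have a common $\cD$-neighbour and are adjacent by
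$(X)$.}
Choose $\beta\gamma=\alpha$ as follows. For $S_\xi,S_\zeta$ take
$\beta=\xi$; then $\zeta$ divides $\gamma$. For $L_\sigma,S_\xi$ and for
$L_\sigma,R_\tau$ take $\beta=1$. For $S_\xi,R_\tau$ take $\gamma=1$. In
each case the first state comes from a split $(g_1,g_2)$ of $\beta p$
and the second from a split $(h_1,h_2)$ of $\gamma q$. Choose
$a_i,b_i\in\bF$ with $\pi(a_i)=g_i$ and $\pi(b_i)=h_i$. The claim
follows by applying the preceding paragraph to $(*,a_1+a_2,b_1+b_2)$.

\smallskip
(ii) \emph{If there are two distinct states of kind $L$, then every
product state is $\cD$-adjacent to every state of kind $L$. The same
holds for kind $R$.}
In this case $p$ is a formal product, by Lemma~\ref{lem:G}(3). So in any
product state $(*,a,b)$ we have $a=\beta p$, by Lemma~\ref{lem:F}(1).
Thus every base split of $p$ yields a split of $a$ in $\bF$.

\smallskip
(iii) \emph{Either $k$ has only one state, or every product state is
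$\cD$-adjacent to a sum state.}
Suppose that neither $a$ nor $b$ has a split in some product state
$(*,a,b)$. Then $a$ and $b$ are variables or composite, and $\pi(a)$ and
$\pi(b)$ have no split in $\bG$. Hence $\alpha=1$, and $p$ and $q$ have
no base split. So $k$ has no sum state. Any product state $(*,a',b')$
satisfies $\pi(a')=\pi(a)$. As this element has no split, $a'$ is not a
formal pair. Since $\pi$ is injective on variables and composite
elements, $a'=a$. Likewise $b'=b$.

\smallskip
By (i) and (ii), any two sum states are at $\cD$-distance at most $2$.
By (iii), a product state and a sum state are then at $\cD$-distance at
most $3$, and two product states at $\cD$-distance at most $4$. It
remains to consider two product states with respect to $\cD^+$. If there
are two distinct states of kind $L$, or two of kind $R$, the distance is
at most $2$ by (ii). Otherwise any two distinct sum states are adjacent
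by (i), and the distance is at most $3$ by (iii).
\end{proof}

We now turn paths of states into proofs. The same induction shows that
$\bF$ is the free algebra of $\cD$.

\begin{prop}\label{prop:upper}
If $s$ and $t$ have the same value in $\bF$, then $s=_\cD t$,
$d_\cD(s,t)\le4$ and $d_{\cD^+}(s,t)\le3$.
\end{prop}

\begin{proof}
We use induction on $n=w(s)$. If the common value is a variable, then
$s$ and $t$ are that variable. Otherwise both terms have a state.

Let $u$ be a term of weight $n$, and let $u'$ be any term with the same
state. The arguments of $u$ have weight less than $n$, so $u\simeq u'$
by the induction hypothesis. In particular $w(u')=n$.

Take a path from the state of $s$ to the state of $t$ as in
Lemma~\ref{lem:states}. Its edges are given by root steps
$u_i\leftrightarrow v_i$ $(1\le i\le m)$, and these preserve weight.
Applying the previous paragraph from left to right, we obtain
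\[
s\simeq u_1\leftrightarrow v_1\simeq u_2\leftrightarrow\cdots
\leftrightarrow v_m\simeq t.
\]
This is a proof with $m$ root steps.
\end{proof}

\subsection{Lower bound}

Let $T_1[x]=x$ and $T_{m+1}[x]=x+T_m[x]$.

\begin{prop}\label{prop:lower}
For every presentation $\cP$ of $\cD$ there are terms $s=_\cD t$, both
with root symbol $*$, such that $d_\cP(s,t)\ge3$.
\end{prop}

\begin{proof}
Let $N$ bound the weights of the sides of all equations in $\cP$, and
let $m\ne n$ be prime numbers greater than $N$. For distinct variables
$a,b$ put
\[
s=T_m[T_n[a]]*b,\qquad t=T_n[T_m[a]]*b.
\]
We have $T_k[x]*y=_\cD T_k[x*y]=_\cD x*T_k[y]$. Hence
\[
s=_\cD T_m[T_n[a*b]]=_\cD T_n[a]*T_m[b]=_\cD T_n[T_m[a*b]]=_\cD t.
\]

Every term equal to $s$ has count $mn$ and the single monomial $a*b$. If
it is a product, its left argument is therefore built from $a$ and $+$
only, and its right argument from $b$ and $+$ only. Call a term
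$u=_\cD s$ \emph{plain} if it has the form $u_1+u_2$ or $(u_1+u_2)*b$,
and in both cases put $h(u)=c(u_1)$. Then $h(s)=n$ and $h(t)=m$.

Steps below the root preserve plainness and $h$. For sums this is the
invariance of $c$. A product equal to $s$ has arguments without $*$, so
such steps do not change it. A root step of $\cD$ between two plain
terms has the form $(u_1+u_2)*b\leftrightarrow u_1*b+u_2*b$, so it also
preserves $h$.

We claim that a root step of $\cP$ from a plain product $u$ leads to a
plain term with the same value of $h$. Let the step be from $u=l\sigma$
to $r\sigma$, where $l\approx r$ or $r\approx l$ belongs to $\cP$. If
$l$ is a variable, then $r=l$ and there is nothing to prove. Otherwise
$l=l_1*y$, where $y$ is a variable with $y\sigma=b$, and $\sigma$ maps
each variable of $l_1$ to a term containing $a$.

Take a $\cD$-proof $l=v_0,v_1,\ldots,v_k=r$. Each $v_i$ is a
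non-variable term of weight at most $N$ with the same variables as $l$,
and $v_i\sigma=_\cD s$. If $v_i$ is a sum, then $v_i\sigma$ is plain.
Suppose that $v_i=v'*v''$. Since $v''\sigma$ does not contain $a$, the
only variable of $v''$ is $y$. Thus $c(v''\sigma)=c(v'')\le N$. This
number divides $mn$, so it is $1$, and $v''\sigma=b$. Then $v'\sigma$
has count $mn>1$ and is a sum. So every $v_i\sigma$ is plain, and by the
previous paragraph $h(l\sigma)=h(r\sigma)$. This proves the claim.

Suppose that some $\cP$-proof of $s\approx t$ has at most two root
steps. Apply the claim to the first root step, read from $s$, and to the
second one, if present, read backwards from $t$. All other steps
preserve $h$. We obtain $h(s)=h(t)$, a contradiction.
\end{proof}

\begin{thm}[syntactic type of distributivity]\label{thm:dist}
Distributivity has syntactic type $3$, attained by the presentation
$\cD^+$. The presentation $\cD$ has bound $4$.
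\end{thm}

\begin{proof}
Equal terms have the same value in $\bF$, by Lemma~\ref{lem:F}(2). So
Proposition~\ref{prop:upper} gives both upper bounds, and
Proposition~\ref{prop:lower} shows that every presentation has bound at
least $3$. Each root step of $\cD$ changes the root symbol. For the two
products given by Proposition~\ref{prop:lower} with $\cP=\cD$, the
number $d_\cD(s,t)$ is therefore even, and hence at least $4$.
\end{proof}

\subsection{Related works}

Unique factorization modulo distributivity is not new. Contejean
\cite{Con93} used it, for terms over a single constant, to reduce a
class of $\cD$-unification problems to unification in commutative
monoids. Schmidt-Schau{\ss} \cite{Sch98} developed a more general theory
of factorization and cancellation in order to decide $\cD$-unification.
The idea of factoring scalars into primes comes from this line of work.
Counting root steps requires in addition the list of all splits of a
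class and the adjacencies between them. We have constructed $\bG$ and
$\bF$ so that these can be read off directly, and the proof above does
not depend on the cited results.

\section{Three-way commutativity}

We describe root steps of $\cT$ as moves on unordered triples
(Section~4.1). We then list all triples that arise from the terms of
Example~\ref{exa:three} (Section~4.2).

\subsection{Preliminaries}

In this section terms are identified with their $\cT$-classes. A
\emph{top} of $t$ is a multiset $\{t_1,t_2,t_3\}$ with
$f(t_1,t_2,t_3)=_\cT t$. A \emph{move} has the form
\[
\{p,u,q\}\;\longmapsto\;\{p,\,y,\,f(p,u,z)\}
\qquad\text{where }\{p,y,z\}\text{ is a top of }q.
\]
We say that this move \emph{opens} $q$ with \emph{pivot} $p$. Since $y$
and $z$ may be exchanged, one top of $q$ gives two moves. A root step by
$(A)$, in either direction, performs a move. All other steps leave the
top unchanged. So every top of $f(t_1,t_2,t_3)$ is reached from
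$\{t_1,t_2,t_3\}$ by moves, and a proof with $n$ root steps yields a
sequence of at most $n$ moves.

Let $c_i$ and $z_i$ be as in Example~\ref{exa:three}. The classes $c_i$
are pairwise distinct, by size and because $c_0\neq c_1$. They also
differ from all $z_j$. The \emph{rank} $\rk(t)$ is the largest $j$ such
that $z_j$ occurs in $t$, or $-1$ if there is none. It is invariant
under $=_\cT$, and the members of a top of $t$ have rank at most
$\rk(t)$. We have $\rk(c_0)=-1$ and $\rk(c_j)=j-2$ for $j\ge1$.

\begin{defi}[tails]
For $k\ge0$, the \emph{$k$-tails} are defined inductively. The variable
$z_j$ is a $k$-tail if $j\ge k$. The term $f(c_j,z_{j-1},w)$ is a
$k$-tail if $j>k$ and $w$ is a $j$-tail.
\end{defi}

A $k$-tail has rank at least $k$, and every $(k+1)$-tail is a $k$-tail.

\subsection{A long chain of tops}

\begin{lem}\label{lem:tail}
If $j\ge1$ and $w$ is a $j$-tail, then $\{c_j,z_{j-1},w\}$ is the only
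top of $f(c_j,z_{j-1},w)$.
\end{lem}

\begin{proof}
We show by induction on $w$ that no move is possible. The member $c_j$
cannot be opened, because the other two members have greater rank.
Variables cannot be opened. So suppose that $w=f(c_i,z_{i-1},w')$, where
$i>j$ and $w'$ is an $i$-tail. By the induction hypothesis the only top
of $w$ is $\{c_i,z_{i-1},w'\}$. As $\rk(w')\ge i$, this top contains
neither $c_j$ nor $z_{j-1}$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $k\ge0$, and let $w$ be $z_k$ or a $(k+1)$-tail. Put $w_k=w$ and
$w_{i-1}=f(c_i,z_{i-1},w_i)$ for $1\le i\le k$, and let
\[
\begin{array}{lcll}
A_i&=&\{c_i,\ c_{i+1},\ w_i\}&(0\le i\le k),\\
B_i&=&\{c_i,\ z_{i-1},\ f(c_{i-1},c_i,w_i)\}&(1\le i\le k).
\end{array}
\]
Then every top of $f(c_k,c_{k+1},w)$ is one of these. Moreover, every
move from one of them stays within one of the sets $\{A_{i-1},A_i,B_i\}$
$(1\le i\le k)$.
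\end{lem}

\begin{proof}
The first statement follows from the second, which we prove by induction
on $k$. Note that $w_i$ is an $i$-tail. For $1\le i\le k$ the induction
hypothesis applies to $f(c_{i-1},c_i,v)$, where $v$ is $z_{i-1}$ or an
$i$-tail. It yields the following.
\begin{itemize}
\item[$(\ast)$] Each member of a top of $f(c_{i-1},c_i,v)$ is some
$c_l$, or some $z_l$ with $l<i-1$, or has rank at least $\rk(v)$. The
only top containing $c_i$ is $\{c_{i-1},c_i,v\}$.
\end{itemize}
For the last sentence of $(\ast)$ we used $\rk(v)\ge i-1>\rk(c_i)$.

Consider first the moves from $A_i$.
\begin{enumerate}[(1)]
\item \emph{Opening $c_i$.} This requires $i\ge2$. Then the other two
members have greater rank than $c_i$, so there is no such move.
\item \emph{Opening $c_{i+1}$.} This requires $i\ge1$, and then
$c_{i+1}=f(c_{i-1},c_i,z_{i-1})$. Since $\rk(w_i)>\rk(c_{i+1})$, the
pivot is $c_i$. By $(\ast)$ the top used is $\{c_{i-1},c_i,z_{i-1}\}$.
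The two resulting triples are $A_{i-1}$ and $B_i$.
\item \emph{Opening $w_i$ for $i<k$.} By Lemma~\ref{lem:tail} the top
used is $\{c_{i+1},z_i,w_{i+1}\}$, so the pivot is $c_{i+1}$. As
$f(c_{i+1},c_i,z_i)=c_{i+2}$, the two resulting triples are $A_{i+1}$
and $B_{i+1}$.
\item \emph{Opening $w_k$.} This requires $w=f(c_j,z_{j-1},w')$ with
$j\ge k+2$ and $w'$ a $j$-tail. By Lemma~\ref{lem:tail} its only top
contains neither $c_k$ nor $c_{k+1}$, so there is no such move.
\end{enumerate}

Consider next the moves from $B_i$. The member $z_{i-1}$ is a variable,
and $c_i$ cannot be opened because the other members have greater rank.
So the member opened is $f(c_{i-1},c_i,w_i)$. By $(\ast)$ and
$\rk(w_i)\ge i$, no top of it contains $z_{i-1}$. Hence the pivot is
$c_i$ and the top used is $\{c_{i-1},c_i,w_i\}$. The two resulting
triples are $A_{i-1}$ and $A_i$.
\end{proof}

\begin{thm}[syntactic type of three-way commutativity]\label{thm:three}
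Three-way commutativity has infinite syntactic type.
\end{thm}

\begin{proof}
Take $w=z_k$ in Lemma~\ref{lem:chain}. By $(S)$ and $(A)$ we have
$f(c_i,c_{i+1},w_i)=_\cT f(c_{i-1},c_i,w_{i-1})$ for $1\le i\le k$.
Hence
\[
f(c_k,c_{k+1},z_k)=_\cT f(c_0,c_1,w_0).
\]
Let the \emph{index} of a top be the least $i$ such that $c_i$ is a
member. Both $A_i$ and $B_i$ have index $i$. By Lemma~\ref{lem:chain} a
move changes the index by at most $1$. So every $\cT$-proof of the
displayed equation has at least $k$ root steps. As $k$ is arbitrary,
Lemma~\ref{lem:change} applies.
\end{proof}

By Lemma~\ref{lem:unif} we obtain the following.

\begin{cor}\label{cor:three}
Unification modulo three-way commutativity is infinitary.
\end{cor}

\section{Mid-commutativity}

We first give a sufficient condition for interchanging two subterms
(Section~5.1). We then construct terms in which quadratically many
variables must change sides, while a root step can carry only linearly
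many of them (Section~5.2).

\subsection{Interchanging subterms}

In this section positions are words over $\{0,1\}$, where $0$ denotes
the left argument and $1$ the right one. The \emph{point} $\pt(p)$ of a
word $p$ is the pair $(i,j)$, where $i$ is the number of zeros in $p$
and $j$ is the number of ones. Points are ordered componentwise. A
position of $t$ is \emph{inner} if it carries the symbol $+$. Let
$m_t(v)$ be the number of inner positions of $t$ with point $v$.

A step at position $p$ interchanges the subterms at $p01$ and $p10$.
Hence it preserves the function $m_t$ and the point of every occurrence
of a variable. This invariant is classical; see \cite{JK83,PS81} for its
role in the equational theory of medial groupoids. We need the following
partial converse.

\begin{lem}[interchange]\label{lem:swap}
Suppose that $m_t(u)\ge1$ for all points $u\le v$ with $u\ne v$. Let
$p\neq q$ be positions of $t$ with point $v$. Then interchanging the
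subterms at $p$ and $q$ yields a term that is $\cM$-equal to $t$.
\end{lem}

\begin{proof}
Let $v=(i,j)$. We use induction on $i+j$, for all terms at once. Note
that the hypothesis on $t$ is invariant under $=_\cM$. Since $p\ne q$,
we have $i,j\ge1$.
\begin{enumerate}[(1)]
\item Suppose that $p$ and $q$ end in different letters, say $p=p'0$ and
$q=q'1$. Choose an inner position $g$ with point $(i-1,j-1)$. Then
$\pt(p')=\pt(g1)$ and $\pt(q')=\pt(g0)$. By the induction hypothesis we
may interchange the subterms at $p'$ and $g1$, and those at $q'$ and
$g0$; if two such positions coincide we do nothing. The two operations
are independent, as they act at the same depth and at different points.
The subterms originally at $p$ and $q$ are now at $g10$ and $g01$. One
step at $g$ interchanges them. Repeating the first two operations, again
by the induction hypothesis, returns everything else to its place.
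\item Suppose that $p$ and $q$ end in the same letter. There are inner
positions with points $(i-1,j)$ and $(i,j-1)$. So there is a position
$r$ with point $v$ that ends in the other letter. Apply case (1) to the
pairs $(p,r)$, $(q,r)$ and $(p,r)$ in turn.\qedhere
\end{enumerate}
\end{proof}

\subsection{A bottleneck at the root}

Fix $n\ge4$. Let $I_n$ be the set of words $p$ whose point $(i,j)$
satisfies $(i,j)\le(n,n)$ and $(i,j)\ne(n,n)$, and for which at least
one of the following holds:
\begin{enumerate}[(a)]
\item $i\le2$ or $j\le2$;
\item $p=0^i1^j$;
\item $p=p'1^k$ with $\pt(p')=(n,2)$, or $p=p'0^k$ with $\pt(p')=(2,n)$,
for some $k\ge0$.
\end{enumerate}
This set is closed under prefixes. Let $s_n$ be a term whose set of
inner positions is $I_n$ and whose leaves carry pairwise distinct
variables. By (b), Lemma~\ref{lem:swap} applies to $s_n$ with $v=(n,n)$.
Also
\begin{equation}\label{eq:thin}
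m_{s_n}(i,j)=1\qquad(3\le i,j\le n-1),
\end{equation}
since only (b) contributes to these points. All positions of $s_n$ with
point $(n,n)$ are leaves. We call their variables \emph{corner
variables}.

\begin{lem}\label{lem:capacity}
If $u=_\cM s_n$, then at most $4n$ corner variables occur in $u$ below
the position $01$.
\end{lem}

\begin{proof}
Such a variable occurs at a position $p$ with prefix $01$ and point
$(n,n)$. Let $p'$ be the longest prefix of $p$ whose point has both
coordinates less than $n$. It is an inner position with prefix $01$.
Either $\pt(p')=(n-1,j)$ and $p=p'01^{n-j}$, or $\pt(p')=(i,n-1)$ and
$p=p'10^{n-i}$. In each of these two cases $p'$ determines $p$.

In the first case $1\le j\le n-1$. There is one word with prefix $01$
and point $(n-1,1)$, and there are $n-1$ with point $(n-1,2)$. For each
$j\ge3$ there is at most one choice of $p'$, by (\ref{eq:thin}) and
$m_u=m_{s_n}$. This gives at most $2n-3$ positions. The second case
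gives at most $2n-3$ positions by the same count.
\end{proof}

\begin{thm}[syntactic type of mid-commutativity]\label{thm:medial}
Mid-commutativity has infinite syntactic type.
\end{thm}

\begin{proof}
Let $K=\binom{n+1}{2}$. There are $K$ words $p'$ with point $(n,2)$ that
begin with $0$. By (c), each $p'1^{n-2}$ is a position of $s_n$ with
point $(n,n)$. So the left argument of $s_n$ contains at least $K$
corner variables. Symmetrically, so does the right argument. Let $t_n$
be obtained by interchanging $K$ corner variables of the left argument
with $K$ corner variables of the right argument. By Lemma~\ref{lem:swap}
we have $s_n=_\cM t_n$.

In an $\cM$-proof of this equation, $K$ corner variables must leave the
left argument. A step below the root does not change the set of
variables in the left argument. A root step removes exactly those below
$01$, and by Lemma~\ref{lem:capacity} at most $4n$ of these are corner
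variables. Hence
\[
d_\cM(s_n,t_n)\;\ge\;\frac{K}{4n}\;=\;\frac{n+1}{8}.
\]
As $n$ is arbitrary, Lemma~\ref{lem:change} applies.
\end{proof}

By Lemma~\ref{lem:unif} we obtain the following.

\begin{cor}\label{cor:medial}
Unification modulo mid-commutativity is infinitary. In particular,
$x+y\approx u+v$ has no finite complete set of unifiers.
\end{cor}

\section{Conclusion}

We have determined the syntactic types asked for in Problem~69 of the
RTA list. Distributivity has type $3$ (Theorem~\ref{thm:dist}), so this
familiar theory lies strictly between the syntactic theories and those
of infinite type. The upper bound comes from a complete list of the
splits of each class. The lower bound comes from the fact that an axiom
of bounded size cannot move a large prime scalar across a product.

Three-way commutativity and mid-commutativity have infinite type
(Theorems~\ref{thm:three} and~\ref{thm:medial}), although all their
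classes are finite. In the first theory the pivots become available only
one after another, and in the second a root step has limited capacity.
Both theories consequently have infinitary unification. Our arguments do
not decide whether unification modulo mid-commutativity is decidable.

\end{document}
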